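\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=OliveGreen,linkcolor=BrickRed]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Diff}{\mathsf{Small}}
\newcommand{\Comp}{\mathsf{Compress}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ns}[1]{\lVert #1\rVert_{\star}}

\title{A phase transition at $\sqrt n$ in the quantum query complexity\\ of detecting a planted clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

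\begin{document}
\maketitle

\begin{abstract}
We ask how many quantum queries to the adjacency matrix are needed to detect a clique of size $k$ planted in $G(n,1/2)$. Classically the answer is $\widetilde\Theta((n/k)^2)$, while the best known quantum lower bound was $\Omega(n/k)$. We close this gap throughout the conjectured hard regime. For $k\le n^{1/2-\delta}$, every quantum algorithm with $T$ queries has advantage at most $n^{o(1)}\,Tk^2/n^2$, so there is no polynomial quantum speedup. For $k\ge n^{1/2+\delta}$, on the other hand, $\widetilde O((n/k)^{3/2})$ queries suffice. The quantum query complexity therefore drops from about $n$ to at most about $n^{3/4}$ as $k$ crosses the conjectured computational threshold $\sqrt n$.

The lower bound is unconditional and allows full adaptivity and unlimited computation. Its proof compresses the planted clique, in a constant number of rounds, to a signed combination of graphs with bounded vertex cover. On such graphs, the overlap calculation behind the conditional low-degree likelihood ratio controls the state of any quantum algorithm.
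\end{abstract}

\section{Introduction}\label{sec:intro}

Inference problems with a statistical-computational gap are natural places to look for quantum advantage, and quantum speedups over spectral methods are known for tensor PCA~\cite{Has20} and planted noisy XOR~\cite{SOKB25}. Much less is known about what quantum algorithms \emph{cannot} do on such problems.

The basic example is planted clique~\cite{Jer92,Kuc95}. One must decide whether a graph was drawn from $G(n,1/2)$, or from $G(n,1/2)$ with a clique added on $k$ random vertices. Exhaustive search succeeds once $k\ge(2+\epsilon)\log_2 n$, but efficient algorithms are known only for $k=\Omega(\sqrt n)$~\cite{AKS98}. Sum-of-squares and low-degree lower bounds~\cite{BHK19,Hop18} support the belief that $\sqrt n$ is a true barrier for classical algorithms, and the same barrier has been conjectured for quantum ones~\cite{SSW26}. Havlicek, Docter and Khot~\cite{HDK26} ask whether these classical techniques can establish comparable barriers for restricted quantum algorithms.

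The standard way to restrict a quantum algorithm is to limit its queries to the input. Classically, R\'acz and Schiffer~\cite{RS20} showed that $\widetilde\Theta((n/k)^2)$ adjacency queries are necessary and sufficient whenever $k\ge(2+\epsilon)\log_2n$. Their lower bound rests on a simple fact: with fewer queries, the algorithm never touches an edge of the clique. This argument breaks down for a quantum algorithm, which can touch every edge in superposition. If clique edges could be recognized, Grover search~\cite{Gro96} would find one in $O(n/k)$ queries, and the hybrid argument~\cite{BBBV97} accordingly gives only $\Omega(n/k)$. To our knowledge, no better lower bound was known for general quantum algorithms. Is the true answer closer to $n/k$ or to $(n/k)^2$?

We show that it depends on which side of $\sqrt n$ the clique size lies (Theorem~\ref{thm:main} and Figure~\ref{fig:phase}). For $k\le n^{1/2-\delta}$, quantum algorithms need $(n/k)^2n^{-o(1)}$ queries, so the classical algorithm is optimal up to a subpolynomial factor. For $k\ge n^{1/2+\delta}$, a quantum version of degree counting needs only $\widetilde O((n/k)^{3/2})$ queries. Classical query complexity varies smoothly through $k=\sqrt n$, whereas the quantum exponent jumps there, even though running time plays no role in its definition.

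Our proof has parallels with the work of Mardia, Verchand and Wein~\cite{MVW24} on classical non-adaptive low-degree tests. To handle every query pattern (or \emph{mask}) at once, they set aside the vertices of high degree and then transform the mask, step by step, into one with few vertices. There the conditional low-degree likelihood ratio can be bounded through the overlap of two independent cliques. An adaptive quantum algorithm has no mask, and we instead compress the set of \emph{planted} edges before using an overlap estimate like theirs. The outcome is a low-degree calculation that yields an unconditional quantum lower bound up to $\sqrt n$. This answers the question of~\cite{HDK26} for query-bounded algorithms.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\filldraw[fill=BrickRed!20] (0,0)--(0,4)--(2,2)--(4,2)--(8,0)--cycle;
\filldraw[fill=OliveGreen!25] (0,4)--(8,4)--(8,0)--cycle;
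\filldraw[fill=RoyalBlue!30] (0,4)--(3,2)--(4,2)--cycle;
\draw (2,2)--(3,2);
\draw[thick] (0,0) rectangle (8,4);
\draw[thick,dashed] (2,2)--(4,0);
\draw[dotted] (0,2)--(2,2);
\node[below] at (0,0) {$\gamma=0$};
\node[below] at (4,0) {$\gamma=1$};
\node[below] at (8,0) {$\gamma=2$};
\node[above left] at (0,0) {$\beta=0$};
\node[left] at (0,2) {$\beta=\frac12$};
\node[left] at (0,4) {$\beta=1$};
\filldraw[fill=OliveGreen!25] (8.4,3.1) rectangle (8.7,3.4);
\node[right] at (8.8,3.25) {Possible classically};
\filldraw[fill=RoyalBlue!30] (8.4,2.3) rectangle (8.7,2.6);
\node[right] at (8.8,2.45) {Possible only quantumly};
\filldraw[fill=BrickRed!20] (8.4,1.5) rectangle (8.7,1.8);
\node[right] at (8.8,1.65) {Impossible quantumly};
\draw (8.4,0.7) rectangle (8.7,1.0);
\node[right] at (8.8,0.85) {Open};
\end{tikzpicture}
\caption{Detecting a clique of size $k=n^\beta$ with $n^\gamma$ queries. For $\beta<1/2$, the hybrid argument rules out the region to the left of the dashed line, and Theorem~\ref{thm:main}(a) extends this to the classical boundary of~\cite{RS20}. Theorem~\ref{thm:main}(b) gives the blue region.}
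\label{fig:phase}
\end{figure}

\subsection{Further related work}

\paragraph{Quantum access to a planted clique.}
The closest result on our problem is due to~\cite{HDK26}. For $k=\lfloor n^{1/2-\delta}\rfloor$, they show that detection requires $\Omega((n/k)^2\log^2n)$ copies of the phase state of the graph. Each copy is the outcome of one query made in uniform superposition, so this is a lower bound for one non-adaptive query strategy. We treat all query strategies, at the cost of a factor $n^{o(1)}$.

\paragraph{Quantum lower bounds for subgraph detection.}
Short certificates prevent the nonnegative adversary method from proving substantially superlinear bounds for clique detection~\cite{SS06}. Building on a framework of Belovs~\cite{Bel26}, Gilani and Zhou~\cite{GZ26} recently overcame this obstacle, with a lower bound of $n^{2-O(1/\sqrt r)}$ for detecting a fixed clique $K_r$. Superlinear bounds for triangles~\cite{CGZ26} and four-cycles~\cite{Lee26} followed. These are worst-case results for patterns of constant size, proved on sparse distributions chosen for the purpose. In our problem the distribution is prescribed and the clique may have polynomial size, so losses of a power of $k$ are no longer harmless.

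We borrow several ideas from this line of work. Comparing the null and planted computations through a linear map that almost commutes with queries comes from~\cite{Bel26,CGZ26}, and the map of~\cite{CGZ26} extrapolates from partial plantings, as ours does. Truncating at a matching number is used in~\cite{GZ26}. Ambainis, Kokainis and Vihrovs~\cite{AKV26} bound higher-order differences of states inductively. The accumulation of squared errors in Lemma~\ref{lem:products} is in the spirit of~\cite{AHU19}. The new ingredients are the repeated compression and the overlap argument, which together avoid losing any power of $k$.

\paragraph{Low-degree polynomials and sublinear time.}
The low-degree likelihood ratio~\cite{Hop18,KWB22} usually serves as evidence of hardness, although some rigorous consequences have recently been derived from it~\cite{HKK26,CL26}. Above $\sqrt n$, the classical algorithm of~\cite{MAC20} runs in time $\widetilde O((n/k)^3)$, and~\cite{MVW24} shows that this exponent is optimal for non-adaptive low-degree tests. Our upper bound is a direct quantization of that algorithm.

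\subsection{Open problems}
\begin{itemize}
\item \emph{Above the threshold.} For $k\ge n^{1/2+\delta}$ we do not determine the quantum query complexity. It lies between $\Omega(n/k)$ and $\widetilde O((n/k)^{3/2})$, and we expect the upper bound to be tight.
\item \emph{Approximate degree.} Can a polynomial that is bounded on all graphs, and has degree $n^{-\epsilon}(n/k)^2$, detect a clique of size $k\le n^{1/2-\delta}$? Our proof uses the unitary evolution between queries and does not rule this out.
\item \emph{Logarithmic factors.} Can the loss $n^{o(1)}$ be made polylogarithmic?
\end{itemize}

\section{Problem setup and main results}\label{sec:setup}

Let $E=\binom{[n]}{2}$. We encode a graph as $x\in\{\pm1\}^E$, with $+1$ for an edge. For $F\subseteq E$, we write $x^F$ for the result of setting all coordinates in $F$ to $+1$.

\begin{definition}[Null and planted distributions]
The null distribution $\QQ=G(n,1/2)$ is uniform on $\{\pm1\}^E$. The planted distribution $\PP=G(n,1/2,k)$ is the law of $x^{\binom S2}$, where $x\sim\QQ$ and $S$ is an independent uniform $k$-subset of $[n]$.
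\end{definition}

\begin{definition}[Quantum query algorithm and advantage]\label{def:alg}
A $T$-query algorithm acts on a finite-dimensional Hilbert space $\cH$, equipped with orthogonal projections $\Pi_e$, $e\in E\cup\{\perp\}$, that sum to the identity. The oracle is
\[
O_x=\Pi_\perp+\sum_{e\in E}x_e\Pi_e .
\]
The algorithm is specified by a unit vector $\psi_0$, unitaries $U_1,\dots,U_T$ and a projection $\Lambda$, none of which depends on $x$. Its states are $\psi_{t+1}(x)=U_{t+1}O_x\psi_t(x)$, and it accepts with probability $p(x)=\|\Lambda\psi_T(x)\|_2^2$. Its advantage is $|\EE_\PP\, p-\EE_\QQ\, p|$.
\end{definition}

The usual bit-flip oracle takes this form in the Hadamard basis of its answer qubit. Randomness and intermediate measurements can be absorbed into $\cH$.

\begin{theorem}\label{thm:main}
Fix constants $0<\delta<1/2$ and $\epsilon>0$, and let $n$ be sufficiently large.
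\begin{itemize}
\item[(a)] (Lower bound) If $2\le k\le n^{1/2-\delta}$, then every $T$-query quantum algorithm has advantage at most $n^{\epsilon}\cdot Tk^2/n^2$.
\item[(b)] (Upper bound) If $n^{1/2+\delta}\le k\le n$, then some quantum algorithm with $O((n/k)^{3/2}\log^2n)$ queries has advantage $1-o(1)$.
\end{itemize}
\end{theorem}

The proof of part (a) also applies to finding a clique vertex, and the theorem has a worst-case consequence.

\begin{corollary}\label{cor:main}
Fix $\delta$ and $\epsilon$ as above, and let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] If $2\le k\le n^{1/2-\delta}$, an algorithm that makes at most $n^{-\epsilon}(n/k)^2$ quantum queries to a sample from $\PP$ outputs a vertex of $S$ with probability at most $n^\epsilon\cdot k/n$.
\item[(ii)] If $1\le\lambda\le n^{1/2-\delta}$, approximating the clique number of an arbitrary $n$-vertex graph within a factor $\lambda$, with success probability $2/3$, requires at least $n^{-\epsilon}(n/\lambda)^2$ quantum queries.
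\end{itemize}
\end{corollary}

Section~\ref{sec:lb} proves part (a) and the corollary. Part (b) uses only standard tools and is proved in Section~\ref{sec:ub}.

\subsection{Overview of the lower bound proof}

For a subgraph $F$ of the clique, let $P_F$ be the operator that evaluates a function of the graph after planting $F$ at the random location of the clique. Our main task is to show that planting the whole clique increases the $L^2$ norm of any amplitude computed with few queries by at most a factor $n^{o(1)}$, up to a negligible additive error. We prove this even when a constant number of clique vertices are known. It follows that a query lands inside the clique barely more often than by chance, and the theorem follows from that.

\subsection*{Step 1: Compressing the planted edges to a few vertices}

We color the vertices of $F$ with $m$ colors, where $m$ is a tiny power of $n$, and split $F$ into blocks according to the colors of the endpoints. We expand $P_F$ in products of the operators $P_B-I$, one for each block $B$, and discard the terms that contain many vertex-disjoint blocks. Each remaining term plants only edges that touch a constant number of colors. Once a few vertices of high degree are set aside, these edges form an $O(1/m)$ fraction of $F$. After a constant number of rounds, only graphs with bounded vertex cover remain.

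\subsection*{Step 2: Bounding the discarded terms one query at a time}

A discarded term is a high-order difference of states. Its squared norm grows only when a query lands in one of its blocks, and any given pair lies in a block with probability about $(k/n)^2$ at most. Conditioning on this event fixes two clique vertices and lowers the order by one. This suggests that each order should contribute a factor $T(k/n)^2$ to the squared norm.

There is an obstacle to this induction. It produces an \emph{absolute} bound for unit states. However, it must then be applied to each of the $\binom n2$ small components $\Pi_e\psi_t$, and summing over them requires a bound \emph{relative} to their norms.

\subsection*{Step 3: Obtaining relative bounds from the overlap of independent cliques}

For a random operator $A$, Cauchy--Schwarz bounds $\EE\|A\chi\|^2$ by $\|\chi\|$ times a second moment that involves two independent locations of the clique. Where the two locations are disjoint, their operators commute, and Step 2 applies to the product. Shared vertices are handled as in the low-degree likelihood ratio. They are rare, and after Step 1 each of them accounts for only a constant number of shared edges. Each application of Cauchy--Schwarz doubles the number of cliques and raises the power of $\|\chi\|$ in the bound, from $0$ to $1/2$, then $3/4$, and so on.

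\textbf{Remark:} The steps depend on one another, and we organize them as an induction on the size of $F$. Compression at one size gives relative bounds at that size, and these give compression at the next size. The assumption $k\le n^{1/2-\delta}$ is essential only in Step 3.

\section{Proof of the lower bound: Theorem~\ref{thm:main}(a)}\label{sec:lb}

Throughout this section $2\le k\le n^{1/2-\delta}$, and we set
\[
\eta=\frac{\min\{\delta,\epsilon\}}4,\qquad \rho=n^{-\eta},\qquad m=\lceil n^{\eta/20}\rceil,\qquad b=\lfloor n/k\rfloor,\qquad \theta=\sqrt{b/k}.
\]
For large $n$ these satisfy
\begin{equation}\label{eq:params}
m^4\rho\le1,\qquad m^6\rho^{1/2}\le n^{-\eta/6},\qquad \theta\rho^2\ge n^{\delta/2}/2,\qquad b^2\rho^2\ge 1 .
\end{equation}

We write $X\lesssim Y$ if, for all constants $\sigma,L>0$, we have $X\le n^\sigma Y+n^{-L}$ once $n$ is large enough. How large may depend only on $\sigma,L,\delta,\epsilon$ and the constants that describe the objects involved, including those hidden in $O(\cdot)$. This relation can be chained a constant number of times. It is preserved by constant positive powers, and by nonnegative linear combinations of total weight $n^{O(1)}$.

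For a vector-valued function $\chi$ on $\{\pm1\}^E$, put $\|\chi\|^2=\EE_{x\sim\QQ}\|\chi(x)\|_2^2$. If $\chi$ is itself random, put $\ns{\chi}^2=\EE\|\chi\|^2$.

\begin{definition}[Query function]
A query function of weight at most $w$ is a finite sum $\chi(x)=\sum_jM_j\psi^{(j)}(x)$. Here each $\psi^{(j)}$ is a state of an algorithm with $O(b^2\rho^2)$ queries, and the $M_j$ are fixed linear maps into a common Hilbert space with $\sum_j\|M_j\|_{\rm op}\le w$. We always assume $w=n^{O(1)}$.
\end{definition}

Such a function satisfies $\|\chi(x)\|_2\le w$ for every $x$. Freezing any set of coordinates to constants gives a query function of the same weight: merge the corresponding $\Pi_e$ into $\Pi_\perp$ and absorb the signs into the unitaries. Multiplying by a coordinate $x_e$ also does, at the price of one more query, made in an extra copy of $\cH$ assigned to $\Pi_e$.

It is convenient to plant one clique vertex in each of $k$ disjoint sets $N_1,\dots,N_k\subseteq[n]$ of size $b$. We call the elements of $[k]$ \emph{labels}, and identify a graph on $[k]$ with its edge set.

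\begin{definition}[Placements and combinations]
Let $W\subseteq[k]$ have size $O(1)$. A placement pinned on $W$ is a random tuple $s\in N_1\times\dots\times N_k$ whose coordinates in $W$ are fixed and whose other coordinates are independent and uniform. For a graph $J$ on $[k]$, let $s(J)=\{\{s_i,s_j\}:\{i,j\}\in J\}$ and
\[
(P_J\chi)(x)=\chi\bigl(x^{s(J)}\bigr).
\]
A combination is a formal sum $A=\sum_Jc_JP_J$ with real coefficients and weight $\sum_J|c_J|=n^{O(1)}$. A placement turns it into a random operator. We say that $A$ has gain $g$ on $W$ if
\[
\ns{A\chi}\lesssim g\,\|\chi\|
\]
for every placement pinned on $W$ and every query function $\chi$.
\end{definition}

Note that $P_JP_{J'}=P_{J\cup J'}$ and $P_\emptyset=I$. Combinations commute with each other, even under different placements, and with fixed linear maps of the Hilbert space. For each value of $s$ they send query functions to query functions. Conditioning on $\varphi$ gives the following.

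\begin{fact}[Independent factors can be peeled off]\label{fact:peel}
Suppose $A$ has gain $g$ on $W$, and its placement is pinned on $W$ and independent of a random query function $\varphi$. Then $\ns{A\varphi}\lesssim g\ns{\varphi}$.
\end{fact}

We will need to separate the edges inside a set $W\subseteq[k]$ from the others. For $A=\sum_Jc_JP_J$, write
\begin{equation}\label{eq:coeff}
A=\sum_{H\subseteq\binom W2}P_HA^H,\qquad\text{where}\qquad A^H=\sum_{J:\,J\cap\binom W2=H}c_JP_{J\setminus H}.
\end{equation}
We call the $A^H$ the \emph{coefficients} of $A$ with respect to $W$.

\begin{lemma}[Gains pass to coefficients]\label{lem:coeff}
If $A$ has gain $g$ on $W$, then so does each of its coefficients with respect to $W$.
\end{lemma}
\begin{proof}
The set $E_W=s(\binom W2)$ is deterministic and has size $O(1)$. For $y\in\{\pm1\}^{E_W}$, let $\chi_y$ be $\chi$ with these coordinates frozen to $y$. Let $\one_H(x)$ indicate that $x$ equals $+1$ on $s(H)$ and $-1$ on the rest of $E_W$. Expanding $\one_H$ into monomials shows that $\one_H\chi_y$ is a query function.

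If $x$ equals $-1$ on all of $E_W$, then $\one_H(x^{s(J)})=1$ exactly when $J\cap\binom W2=H$. Hence $A(\one_H\chi_y)(x)=A^H\chi_y(x)$ for such $x$. Since $A^H\chi_y$ does not depend on the coordinates in $E_W$,
\[
\ns{A^H\chi_y}^2\le2^{|E_W|}\ns{A(\one_H\chi_y)}^2\lesssim 2^{|E_W|}g^2\|\one_H\chi_y\|^2=g^2\|\chi_y\|^2 .
\]
Averaging over $y$ proves the lemma.
\end{proof}

\begin{definition}[Levels and differences]
Let $\ell,D\ge0$ be constant integers. A graph on $[k]$ has level $\ell$ if deleting $O(1)$ labels leaves $O(m^\ell)$ edges. A difference of order $D$ and level $\ell$ is a combination
\[
A=P_F\prod_{i=1}^D(P_{B_i}-I),
\]
where the graphs $B_1,\dots,B_D$, called blocks, are pairwise vertex-disjoint and $F\cup B_1\cup\dots\cup B_D$ has level $\ell$. It avoids $W$ if no edge of a block has an endpoint in $W$.
\end{definition}

\begin{fact}[Each pinned label costs at most one order]\label{fact:split}
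Let $A$ be a difference of order $D$, and suppose exactly $j$ of its blocks meet $W$. Then $A$, and each coefficient of $A$ with respect to $W$, is a signed sum of at most $2^j$ differences that avoid $W$, have order $D-j$, and have the same level as $A$.
\end{fact}
\begin{proof}
Multiply out the $j$ factors whose blocks meet $W$. The other blocks have no edge inside $W$, so taking a coefficient affects only the leading factor $P_F$ of each term.
\end{proof}

We prove the following two statements by induction on $\ell$.
\begin{description}
\item[$\Comp(\ell)$:] For every constant integer $K\ge0$ and every graph $F$ of level $\ell$, there is a combination $\widetilde P_F$ of graphs with vertex covers of size $O(1)$ such that $P_F-\widetilde P_F$ has gain $\rho^{K-|W|}$ on every $W$ of constant size.
\item[$\Diff(\ell)$:] For every constant $D\ge0$ and every $W$ of constant size, each difference of order $D$ and level $\ell$ that avoids $W$ has gain $\rho^D$ on $W$.
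\end{description}
In the first statement, $\widetilde P_F$ does not depend on $W$, and $|W|$ may exceed $K$. By Fact~\ref{fact:split}, the second statement implies that a difference of order $D$ and level $\ell$ has gain $\rho^{D-|W|}$ on $W$ even if it does not avoid $W$.

Fix $\ell$. A \emph{$D$-product} is a product $A_1\cdots A_r$ of a constant number of differences of level $\ell$ and orders $D_a\le D$, with independent placements $s^1,\dots,s^r$. Each $s^a$ is pinned on a set $W_a$ that $A_a$ avoids. The \emph{total order} of the product is $d=\sum_aD_a$.

\begin{lemma}[Products of independent differences satisfy an absolute bound]\label{lem:products}
Suppose $\Diff(\ell)$ holds for all orders less than $D$. Then every $D$-product of total order $d$ satisfies $\ns{A_1\cdots A_r\chi}\lesssim\rho^d$ for every query function $\chi$ of weight at most $1$.
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to treat the states $\psi_t$ of an algorithm with $O(b^2\rho^2)$ queries. We use induction on $r$. If $d=0$, which includes the case $r=0$, the product merely evaluates $\psi_t$ at another input, and the norm is $1$.

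Suppose $d\ge1$, and put $\cA=A_1\cdots A_r$. Then $\cA\psi_0=0$, because $\psi_0$ is constant. Define the query functions $\varphi_{t,e}(x)=\Pi_eO_x\psi_t(x)$ for $e\in E\cup\{\perp\}$. For every product $\mathcal B$ of combinations, orthogonality of the projections gives
\begin{equation}\label{eq:orth}
\|\mathcal B\psi_{t+1}\|^2=\sum_e\|\mathcal B\varphi_{t,e}\|^2 .
\end{equation}
Let $\Gamma_a\subseteq E$ be the image under $s^a$ of the blocks of $A_a$. If $e\in E$ lies in no $\Gamma_a$, then all the substitutions in the expansion of $\cA$ give coordinate $e$ the same value, so $\|\cA\varphi_{t,e}\|=\|\Pi_e\cA\psi_t\|$. The same equality holds for $e={\perp}$. Therefore
\begin{equation}\label{eq:step}
\ns{\cA\psi_{t+1}}^2\le\ns{\cA\psi_t}^2+\sum_{a=1}^r\sum_{e\in E}\EE\Bigl[\one\{e\in\Gamma_a\}\,\|\cA\varphi_{t,e}\|^2\Bigr].
\end{equation}

Fix $a$ and $e$. If the event $e\in\Gamma_a$ is possible, then $e=\{u,v\}$ with $u\in N_i$ and $v\in N_j$ for an edge $\{i,j\}$ of a block of $A_a$. The event is then $\{s^a_i=u,\ s^a_j=v\}$, and has probability $b^{-2}$. Conditionally on it, $s^a$ is pinned on $W_a\cup\{i,j\}$, which meets exactly one block. By Fact~\ref{fact:split} and the hypothesis, $A_a$ has gain $\rho^{D_a-1}$ on this set.

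Let $\cA_{-a}$ be the product of the other factors. Using Fact~\ref{fact:peel}, then~\eqref{eq:orth}, and then the induction hypothesis,
\begin{align*}
\sum_{e\in E}\EE\Bigl[\one\{e\in\Gamma_a\}\,\|\cA\varphi_{t,e}\|^2\Bigr]
&\lesssim b^{-2}\rho^{2D_a-2}\sum_{e\in E}\ns{\cA_{-a}\varphi_{t,e}}^2\\
&\le b^{-2}\rho^{2D_a-2}\,\ns{\cA_{-a}\psi_{t+1}}^2\ \lesssim\ b^{-2}\rho^{2d-2}.
\end{align*}
Summing~\eqref{eq:step} over the $O(b^2\rho^2)$ queries gives $\ns{\cA\psi_t}^2\lesssim\rho^{2d}$.
\end{proof}

The next lemma is the counterpart of the overlap estimate in~\cite{MVW24}. We need it for several cliques at once.

\begin{lemma}[Independent placements have small overlap]\label{lem:overlap}
Let $s^1,\dots,s^q$ be a constant number of independent placements, pinned on $W_1,\dots,W_q$. Define $Z=(Z_1,\dots,Z_q)$ by
\[
Z_a=\{i\notin W_a:\ s^a_i=s^{a'}_i\text{ for some }a'\ne a\}.
\]
For each tuple $z$ of sets $z_a\subseteq[k]\setminus W_a$, there is an event $\cE_z\supseteq\{Z=z\}$ that depends only on the coordinates $s^a_i$ with $i\in z_a$. With $|z|=\sum_a|z_a|$, these events satisfy
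\[
\sum_z\Pr(\cE_z)\,\theta^{|z|}=O(1).
\]
\end{lemma}
\begin{proof}
Let $\cE_z$ be the event that, for every $a$ and every $i\in z_a$, there is some $a'\ne a$ with $i\in W_{a'}\cup z_{a'}$ and $s^a_i=s^{a'}_i$. This event contains $\{Z=z\}$ and depends only on the stated coordinates. It is an intersection of independent events, one for each label.

Consider a label that lies in $j\ge1$ of the sets $z_a$. Each of the $j$ corresponding uniform values must equal another of them or a pinned value. Apart from the pinned values, they therefore take at most $\lfloor j/2\rfloor$ distinct values. This has probability at most $(2q)^jb^{-\lceil j/2\rceil}$. Since $\theta\ge1$ and $\theta^2/b=1/k$, we have $\theta^jb^{-\lceil j/2\rceil}\le1/k$. The sum over $z$ factors over the labels, so it is at most
\[
\Bigl(1+\frac1k\sum_{j=1}^q\binom qj(2q)^j\Bigr)^k\le\exp\bigl((2q+1)^q\bigr).\qedhere
\]
\end{proof}

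\begin{lemma}[Compression turns absolute bounds into relative bounds]\label{lem:relative}
$\Comp(\ell)$ implies $\Diff(\ell)$.
\end{lemma}
\begin{proof}
We use induction on $D\ge0$, so assume $\Diff(\ell)$ for all orders less than $D$. Call $\alpha\in[0,1)$ \emph{admissible} if
\[
\ns{A_1\cdots A_r\chi}\lesssim\rho^d\,\|\chi\|^\alpha
\]
for every $D$-product, with $d$ its total order, and every query function $\chi$ of weight at most $1$. Lemma~\ref{lem:products} says that $0$ is admissible. We will show that $(1+\alpha)/2$ is admissible whenever $\alpha$ is.

This suffices. Indeed, $\alpha=1-2^{-j}$ is then admissible for every $j\ge1$, and considering whether $\|\chi\|\ge n^{-2L}$ gives
\[
\|\chi\|^\alpha\le n^{2L\cdot2^{-j}}\|\chi\|+n^{-L}.
\]
Taking $r=1$ and $j$ large yields $\ns{A\chi}\lesssim\rho^D\|\chi\|$ for a difference $A$ of order $D$. Rescaling extends this to query functions of polynomial weight.

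Now fix an admissible $\alpha$, a $D$-product $A_1\cdots A_r$, and $\chi$ of weight at most $1$.

\underline{Passing to a second moment:}
Expand $A_a$ into $2^{D_a}$ terms $\pm P_F$, and apply $\Comp(\ell)$ to each with $K=D_a+|W_a|$. This gives $A_a=\widetilde A_a+R_a$, where every graph in $\widetilde A_a$ has a vertex cover of size at most some constant $\tau$, and
\begin{equation}\label{eq:Rgain}
R_a\text{ has gain }\rho^{D_a-|z_a|}\text{ on }W_a\cup z_a,\quad\text{for every }z_a\subseteq[k]\setminus W_a\text{ of constant size.}
\end{equation}
Put $\cA=\widetilde A_1\cdots\widetilde A_r$. Let $\cA'=\widetilde A_{r+1}\cdots\widetilde A_{2r}$ be an independent copy, so that index $a+r$ carries the same combinations and pinned values as index $a$. Taking adjoints in $L^2(\QQ)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\ns{\cA\chi}^2=\bigl\langle\chi,\EE[\cA^\dagger\cA]\chi\bigr\rangle
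\le\|\chi\|\cdot\Bigl(\EE\bigl\langle\cA^\dagger\cA\chi,\ \cA'^\dagger\cA'\chi\bigr\rangle\Bigr)^{1/2}.
\end{equation}

\underline{Removing the adjoints:}
Fix the values of all $2r$ placements, and define $Z$ as in Lemma~\ref{lem:overlap}. Decompose each $\widetilde A_a$ as in~\eqref{eq:coeff} with respect to $W_a\cup Z_a$. For $h=(H_1,\dots,H_r)$, put
\[
Q_h=\prod_{a\le r}P_{H_a}\qquad\text{and}\qquad X_h=\prod_{a\le r}\widetilde A_a^{H_a},
\]
where factor $a$ uses the placement $s^a$. Then $\cA=\sum_hQ_hX_h$. Write $\cA'=\sum_gQ'_gX'_g$ in the same way.

Every pair on which $\widetilde A_a^{H_a}$ acts has an endpoint $s^a_i$ with $i\notin W_a\cup Z_a$. No other placement uses this vertex, and neither does $P_{H_a}$. Thus the three families $\{X_h\}$, $\{X'_g\}$ and $\{Q_h,Q'_g\}$ act on three disjoint sets of coordinates. Because $\QQ$ is a product measure, operators from different families commute with each other and with each other's adjoints. Moving $X_h^\dagger$ and $X_g'^\dagger$ across the inner product gives
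\begin{align*}
\bigl|\bigl\langle\cA^\dagger\cA\chi,\cA'^\dagger\cA'\chi\bigr\rangle\bigr|
&=\Bigl|\sum_{h,h',g,g'}\bigl\langle Q_h^\dagger Q_{h'}\,X_{h'}X'_g\chi,\ Q_g'^\dagger Q'_{g'}\,X_hX'_{g'}\chi\bigr\rangle\Bigr|\\
&\le\Bigl(\sum_{h,g}\|Q_h\|_{\rm op}\|Q'_g\|_{\rm op}\,\|X_hX'_g\chi\|\Bigr)^2 .
\end{align*}

Only graphs $H_a$ with a vertex cover of size at most $\tau$ contribute, and we restrict the sums to these. On a set of $w$ labels there are at most $(w+1)^\tau2^{\tau w}\le4^{\tau w}$ such graphs, each with at most $\tau w$ edges. Also $\|P_H\|_{\rm op}\le2^{|H|/2}$, since $\|P_H\chi\|^2$ is the mean of $\|\chi(x)\|_2^2$ conditioned on an event of probability $2^{-|H|}$. So there is a constant $C$, independent of $Z$, such that the sum has at most $C^{1+|Z|}$ terms and
\[
\bigl|\bigl\langle\cA^\dagger\cA\chi,\cA'^\dagger\cA'\chi\bigr\rangle\bigr|\le C^{1+|Z|}\sum_{h,g}\|X_hX'_g\chi\|^2 .
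\]

\underline{Averaging over the overlap:}
The right side is nonnegative, so we may enlarge each event $\{Z=z\}$ to $\cE_z$. This gives
\begin{equation}\label{eq:sumz}
\EE\bigl\langle\cA^\dagger\cA\chi,\cA'^\dagger\cA'\chi\bigr\rangle
\le\sum_z\Pr(\cE_z)\,C^{2+2|z|}\max_{h,g}\EE\bigl[\|X_hX'_g\chi\|^2\bigm|\cE_z\bigr],
\end{equation}
where in the term indexed by $z$ the coefficients are taken with respect to $W_a\cup z_a$.

Let $j_0$ be a constant, and first suppose $|z|\le j_0$. Condition on all coordinates $s^a_i$ with $i\in z_a$. These determine whether $\cE_z$ holds, and the placements are now independent and pinned on the sets $W_a\cup z_a$. Substitute $\widetilde A_a^{H_a}=A_a^{H_a}-R_a^{H_a}$ and multiply out.

Each factor $R_a^{H_a}$ has gain $\rho^{D_a-|z_a|}$ by~\eqref{eq:Rgain} and Lemma~\ref{lem:coeff}, and we peel it off with Fact~\ref{fact:peel}. By Fact~\ref{fact:split}, each factor $A_a^{H_a}$ is a signed sum of $O(1)$ differences that avoid $W_a\cup z_a$, of order between $D_a-|z_a|$ and $D_a$. What remains is therefore a signed sum of $O(1)$ $D$-products applied to $\chi$. Since $\alpha$ is admissible and the orders of the $2r$ original factors sum to $2d$,
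\[
\EE\bigl[\|X_hX'_g\chi\|^2\bigm|\cE_z\bigr]\lesssim\rho^{4d-2|z|}\|\chi\|^{2\alpha}.
\]
By~\eqref{eq:params}, we have $C^2\rho^{-2}\le\theta$ for large $n$. Lemma~\ref{lem:overlap} thus shows that the terms of~\eqref{eq:sumz} with $|z|\le j_0$ contribute $\lesssim\rho^{4d}\|\chi\|^{2\alpha}$.

For $|z|>j_0$, bound $\|X_hX'_g\chi\|$ by the product of the weights of the $\widetilde A_a$. This is $n^{O(1)}$, with an exponent independent of $j_0$. By Lemma~\ref{lem:overlap}, these terms contribute at most $n^{O(1)}(C^2/\theta)^{j_0}$. Since $\theta\ge n^\delta/2$, this is below any prescribed $n^{-L}$ when $j_0$ is a large enough constant.

Hence the left side of~\eqref{eq:sumz} is $\lesssim\rho^{4d}\|\chi\|^{2\alpha}$, and~\eqref{eq:cs} yields
\begin{equation}\label{eq:tilde}
\ns{\widetilde A_1\cdots\widetilde A_r\chi}\lesssim\rho^d\,\|\chi\|^{(1+\alpha)/2}.
\end{equation}

\underline{Returning to the original product:}
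The bound~\eqref{eq:tilde} holds equally for every subcollection of the factors, with its own total order. For the empty subcollection it follows from $\|\chi\|\le1$. Expand $\prod_a(\widetilde A_a+R_a)$, peel off each $R_a$ with gain $\rho^{D_a}$, and apply~\eqref{eq:tilde} to the remaining factors. This shows that $(1+\alpha)/2$ is admissible.
\end{proof}

\begin{lemma}[Small differences allow one more round of compression]\label{lem:compress}
$\Comp(\ell)$ and $\Diff(\ell)$ together imply $\Comp(\ell+1)$.
\end{lemma}
\begin{proof}
Let $F$ have level $\ell+1$, and fix $K$.

\underline{Setting aside the labels of high degree:}
Remove the edges at $O(1)$ exceptional labels to obtain a graph $F^\circ$ with $O(m^{\ell+1})$ edges. List all labels in decreasing order of degree in $F^\circ$, and color them cyclically with $m$ colors.

Within a color class, every label except the first has degree at most the average degree of the $m$ labels just before it in the list. These windows are disjoint, so the degrees of all but the first label sum to at most $2|F^\circ|/m=O(m^\ell)$. Deleting the exceptional labels and the first label of each relevant class shows that
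\begin{equation}\label{eq:colors}
\text{the edges of $F$ that touch any given $O(1)$ color classes form a graph of level $\ell$.}
\end{equation}

\underline{Defining the truncation:}
A \emph{cell} is a set of one or two colors, so there are at most $m^2$ cells. A \emph{matching} is a set of pairwise disjoint cells. For a cell $f$, let $B_f$ consist of the edges of $F$ whose endpoints have color set $f$. For a set $G$ of cells, put $\Delta_G=\prod_{f\in G}(P_{B_f}-I)$. Summing over an interval $[G_0,G_1]=\{G:G_0\subseteq G\subseteq G_1\}$ gives
\begin{equation}\label{eq:interval}
\sum_{G\in[G_0,G_1]}\Delta_G=\Delta_{G_0}\prod_{f\in G_1\setminus G_0}P_{B_f}.
\end{equation}
In particular, $P_F=\sum_G\Delta_G$.

Call the interval \emph{$d$-good} if $|G_0|=O(1)$, the set $G_0$ contains a matching of size $d$, and some set of $O(1)$ colors meets every cell of $G_1$. By~\eqref{eq:colors}, the sum~\eqref{eq:interval} is then a signed sum of $O(1)$ differences of order $d$ and level $\ell$. By $\Diff(\ell)$, it has gain $\rho^{d-|W|}$ on every $W$ of constant size.

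Fix an order on the cells. Let $\mu(G)$ be the greedy matching of $G$, formed by scanning $G$ in order and keeping each cell that is disjoint from those already kept. For a matching $\mu$, let $\mu^+$ consist of $\mu$ and all cells that meet an earlier member of $\mu$. Then
\[
\{G:\mu(G)=\mu\}=[\mu,\mu^+],
\]
and this interval is $|\mu|$-good when $|\mu|=O(1)$. For a constant $D$, define
\[
S_D=\sum_{G:\ |\mu(G)|\le D}\Delta_G .
\]
There are at most $m^{2d}$ matchings of size $d$. Hence $S_D$ is a combination of weight $O(m^{2D})$ of graphs of level $\ell$. Moreover, $m^{2d}\rho^d\le\rho^{d/2}$ by~\eqref{eq:params}, so for every constant $d\ge1$,
\begin{equation}\label{eq:layer}
S_d-S_{d-1}\text{ has gain }\rho^{d/2-|W|}\text{ on }W.
\end{equation}

\underline{Following the remainder through the queries:}
Let $R=P_F-S_D$, and let $\psi_t$ be the states of an algorithm with $O(b^2\rho^2)$ queries. We have $R\psi_0=0$, since $\Delta_G$ annihilates constants for $G\ne\emptyset$. Put
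\[
\xi_t(x)=(I-O_x)\psi_t(x)\qquad\text{and}\qquad\Pi_{[f]}=\sum_{e\in s(B_f)}\Pi_e .
\]
The function $\xi_t$ is a query function of weight at most $2$. We claim that
\begin{equation}\label{eq:hybrid}
U_{t+1}^\dagger(R\psi_{t+1})(x)=O_{x^{s(F)}}(R\psi_t)(x)+\sum_f\Pi_{[f]}(S_D\xi_t)(x).
\end{equation}
To check this, apply $\Pi_e$ to both sides. If $e\notin s(F)$, no substitution changes $x_e$, and both sides equal $x_e\Pi_eR\psi_t$, with $x_\perp=1$. If $e\in s(F)$, both sides equal $\Pi_e\bigl(P_F\psi_t-S_D(x_e\psi_t)\bigr)$.

Since $\Pi_e\xi_t=(1-x_e)\Pi_e\psi_t$, the operator $P_{B_f}$ annihilates $\Pi_{[f]}\xi_t$. On this function, $\Delta_{G\cup\{f\}}$ therefore acts as $-\Delta_G$ whenever $f\notin G$. So $\Pi_{[f]}S_D\xi_t=\Pi_{[f]}Y_f\xi_t$, where
\[
Y_f=\sum_{G\not\ni f}\Bigl(\one\{|\mu(G)|\le D\}-\one\{|\mu(G\cup\{f\})|\le D\}\Bigr)\Delta_G .
\]

Group the sets $G$ according to the pair $(\mu,\nu)=(\mu(G),\mu(G\cup\{f\}))$. Each nonempty group is the interval
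\[
\bigl[\,\mu\cup(\nu\setminus\{f\}),\ (\mu^+\cap\nu^+)\setminus\{f\}\,\bigr].
\]
Greedy matchings are maximal, and each cell has at most two colors, so $|\mu|\le2|\nu|$ and $|\nu|\le2|\mu|+1$. A group has a nonzero coefficient only if exactly one of $|\mu|,|\nu|$ is at most $D$. This forces $|\mu|\ge D/2$ and $|\mu|+|\nu|\le3D+1$.

Thus $Y_f$ is a signed sum over $O(m^{6D+2})$ intervals, each of them $\lceil D/2\rceil$-good, and it has gain $m^{6D+2}\rho^{D/2-|W|}$ on $W$. In~\eqref{eq:hybrid} the oracle is unitary and each $\Pi_{[f]}$ is a contraction. Summing over the cells and the queries, we find that for every placement pinned on $W$,
\begin{equation}\label{eq:tail}
\ns{(P_F-S_D)\psi_t}\lesssim n^2m^{6D+4}\rho^{D/2-|W|}\le n^{3+\eta|W|-\eta D/6},
\end{equation}
where the last step uses~\eqref{eq:params}. For a general query function, this bound is multiplied by its weight.

\underline{Choosing the compressed combination:}
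We claim that $P_F-S_{2K}$ has gain $\rho^{K-|W|}$ on every $W$ of constant size. Given $W$, a polynomial bound on the weight of $\chi$, and a constant $L$, use~\eqref{eq:tail} to choose a constant $D>2K$ with $\ns{(P_F-S_D)\chi}\le n^{-L}$. Then apply~\eqref{eq:layer} to the sum in
\[
P_F-S_{2K}=(P_F-S_D)+\sum_{d=2K+1}^D(S_d-S_{d-1}).
\]
Since $L$ is arbitrary, the claim follows.

Finally, $S_{2K}$ is a combination of weight $O(m^{4K})$ of graphs $J$ of level $\ell$. Define $\widetilde P_F$ by replacing each $P_J$ in it with the combination $\widetilde P_J$ that $\Comp(\ell)$ provides for the constant $2K$. Then $\widetilde P_F$ has polynomial weight and bounded vertex covers, and it does not depend on $W$. The error $S_{2K}-\widetilde P_F$ has gain $m^{4K}\rho^{2K-|W|}\le\rho^{K-|W|}$. Together with the claim, this proves $\Comp(\ell+1)$.
\end{proof}

Write $x^s$ for the graph $x$ with a clique planted on $\{s_1,\dots,s_k\}$.

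\begin{lemma}[Planting the clique does not amplify query functions]\label{lem:final}
For every placement $s$ pinned on $O(1)$ labels and every query function $\chi$,
\[
\EE_s\,\EE_{x\sim\QQ}\|\chi(x^s)\|_2^2\lesssim\|\chi\|^2 .
\]
\end{lemma}
\begin{proof}
A graph of level $0$ has a vertex cover of size $O(1)$, so $\Comp(0)$ holds with $\widetilde P_F=P_F$. Lemmas~\ref{lem:relative} and~\ref{lem:compress} then give $\Diff(\ell)$ for every constant $\ell$. For $\ell=\lceil20/\eta\rceil$ we have $m^\ell\ge n\ge k^2$, so the complete graph on $[k]$ has level $\ell$. The lemma is the case $D=0$ of $\Diff(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The case $T=0$ is trivial. If $T>b^2\rho^2$, the claimed bound is at least $n^{\epsilon}\rho^2/4\ge1$. So assume $1\le T\le b^2\rho^2$.

Let $s$ be a placement with no pinned labels. A uniformly random relabeling of the vertices turns the law of $x^s$ into $\PP$ and preserves $\QQ$. Running an algorithm on a relabeled input costs no extra queries. It therefore suffices to bound $|\EE\,p(x^s)-\EE\,p(x)|$ for every $T$-query algorithm.

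We have $2p(x)-1=\langle\psi_T(x),(2\Lambda-I)\psi_T(x)\rangle$. This is a matrix element of a product of $2T$ oracles and some fixed unitaries. Replacing $O_x$ by $O_y$ one occurrence at a time gives
\[
2\bigl(p(y)-p(x)\bigr)=\sum_{t=1}^{2T}\bigl\langle\zeta_t(y),(O_y-O_x)\phi_t(x)\bigr\rangle,
\]
where $\zeta_t$ and $\phi_t$ are states of algorithms with fewer than $2T$ queries.

For $y=x^s$, the two oracles differ only on pairs $e\subseteq\{s_1,\dots,s_k\}$. For a given $e$, this event has probability $0$ or $b^{-2}$, and conditioning on it pins two labels. Cauchy--Schwarz and Lemma~\ref{lem:final}, applied to $\Pi_e\zeta_t$, give
\begin{align*}
\bigl|\EE\,p(x^s)-\EE\,p(x)\bigr|
&\le\sum_{t=1}^{2T}\sum_{e\in E}\EE\Bigl[\one\{e\subseteq\{s_1,\dots,s_k\}\}\,\|\Pi_e\zeta_t(x^s)\|_2\,\|\Pi_e\phi_t(x)\|_2\Bigr]\\
&\lesssim\frac1{b^2}\sum_{t=1}^{2T}\sum_{e\in E}\|\Pi_e\zeta_t\|\,\|\Pi_e\phi_t\|\ \le\ \frac{2T}{b^2}.
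\end{align*}
Take $\sigma=\epsilon/2$ and $L=3$ in the definition of $\lesssim$. Since $b\ge n/(2k)$ and $T\ge1$, the advantage is at most $n^\epsilon Tk^2/n^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), note that $T\le n^{-\epsilon}(n/k)^2\le b^2\rho^2$. As above, we may assume that the input is $x^s$. Let $\Lambda_v$ be the projection onto the output $v$. The event $v\in\{s_1,\dots,s_k\}$ has probability $0$ or $1/b$, and conditioning on it pins one label. By Lemma~\ref{lem:final}, the success probability is $\lesssim b^{-1}\sum_v\|\Lambda_v\psi_T\|^2\le1/b$.

For (ii), take $k=\lceil3\lambda\log_2n\rceil\le n^{1/2-\delta/2}$. With probability $1-o(1)$, the clique number $\omega$ of $G(n,1/2)$ is less than $3\log_2n$. An estimate in $[\omega/\lambda,\omega]$ therefore distinguishes $\PP$ from $\QQ$ with advantage at least $1/3-o(1)$. Apply Theorem~\ref{thm:main}(a) with the constants $\delta/2$ and $\epsilon/2$.
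\end{proof}

\section{Proof of the upper bound: Theorem~\ref{thm:main}(b)}\label{sec:ub}

We search for a vertex of unusually large degree, as in~\cite{Kuc95,MAC20}. Both the degree estimate and the search use amplitude estimation.

\begin{lemma}[\cite{BHMT02}, Theorem 12]\label{lem:ae}
Suppose a measurement-free quantum circuit accepts with probability $a$. For every integer $M\ge1$, using the circuit and its inverse $O(M)$ times, one can produce an estimate $\hat a$ such that
\[
|\hat a-a|\le\frac{2\pi\sqrt{a(1-a)}}{M}+\frac{\pi^2}{M^2}
\]
with probability at least $8/\pi^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\kappa=(k-1)/(n-1)$, and let $a_v$ be the fraction of the other vertices that are adjacent to $v$. Given the planted set, $a_v$ has mean $1/2+\kappa/2$ for a clique vertex and $1/2$ for any other vertex. Under $\QQ$, every $a_v$ has mean $1/2$. By Hoeffding's inequality, all the $a_v$ lie within $\kappa/8$ of their means, except with probability $2n\exp(-(n-1)\kappa^2/32)=o(1)$. Fix a graph for which this holds.

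\underline{Testing one vertex:}
Querying a uniformly random pair at $v$ finds an edge with probability $a_v$. Apply Lemma~\ref{lem:ae} with $M=\lceil100/\kappa\rceil$, take the median of $O(\log n)$ runs, and compare it with $1/2+\kappa/4$. This decides whether $v$ is a clique vertex with error probability at most $n^{-3}$, using $O((n/k)\log n)$ queries.

\underline{Searching over the vertices:}
Run this test on a uniformly random vertex, with all measurements deferred. The resulting circuit accepts with probability at least $a_0=k/(2n)$ in the planted case and at most $n^{-3}$ in the null case. Apply Lemma~\ref{lem:ae} to it with $M=\lceil100/\sqrt{a_0}\rceil$. With probability at least $8/\pi^2$, the estimate is above $a_0/2$ in the planted case and below $a_0/2$ in the null case. A majority vote over $O(\log n)$ repetitions has error $o(1)$, and the total number of queries is $O((n/k)^{3/2}\log^2n)$.
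\end{proof}

\end{document}
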